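\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\gep}{\varepsilon}
\newcommand{\gd}{\delta}
\newcommand{\dd}{\,\mathrm d}

\title[Polymer dynamics on a sticky substrate]
{A short proof of the scaling limit for polymer dynamics on a sticky substrate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a lattice path which evolves by corner flips above a wall and sticks to it on contact. Lacoin proved that its height profile converges, under diffusive scaling, to the solution of a Stefan freezing problem, and found the time at which the motion stops. We give a short self-contained proof of this theorem, in which the random contact points are never followed. The area under the path decays at rate at least two, while a $1$-Lipschitz profile cannot lose area at rate more than one through each of its two ends. This forces the primitive of every limit point to solve an obstacle problem, for which uniqueness is elementary. Comparing this primitive with its own dilations then shows that the limit is a classical solution, with smooth boundaries, until the boundaries collide.
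\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Pinning dynamics}

In the pinning model, a random walk path is kept above a wall and receives a weight $\lambda$ for each contact with it. Its equilibrium behavior is described in \cite{G}, and the mixing time of its heat-bath dynamics was studied by Caputo, Martinelli and Toninelli \cite{CMT}.

Lacoin \cite{L} asked how a path of macroscopic height relaxes on the diffusive scale. His main theorem gives the answer for a sticky wall, $\lambda=\infty$. The detached part of the path follows the heat equation, meets the wall with slope $\pm1$, and shrinks to a point in finite time. The purpose of this paper is to give a much shorter proof of this theorem, and of the existence result on which its statement rests.

\subsection{The freezing problem and its integrated form}

The limiting profile $f$ and the ends $l<r$ of the detached region solve
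\begin{equation}\label{stefan}
\begin{cases}
\partial_t f=f_{xx} \quad\text{on } (l(t),r(t)),\qquad f(\cdot,t)=0 \quad\text{elsewhere},\\
f_x(l(t),t)=1,\qquad f_x(r(t),t)=-1,\\
l'(t)=-f_{xx}(l(t),t),\qquad r'(t)=f_{xx}(r(t),t),\\
f(\cdot,0)=f_0,\qquad l(0)=l_0,\qquad r(0)=r_0.
\end{cases}
\end{equation}
For the slope $f_x$, this is a Stefan problem with two contracting boundaries.

We work instead with the primitive $F(x,t)=\int_{-1}^x f(y,t)\dd y$. It lies between $0$ and the total area $\int f_0-2t$, and wherever it touches neither of these two obstacles it satisfies
\[
\partial_tF=F_{xx}-1 .
\]
The constant $1$ is the rate at which area is lost through the left end. This formulation does not mention $l$ and $r$. We can therefore check it on limit points of the dynamics without knowing anything about the motion of the contact points.

\section{Model and results}

\subsection{The dynamics with a sticky wall}

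The state space is
\[
\Omega_L:=\{(\eta_k)_{k=-L}^{L}\in\bbZ_+^{2L+1}\ :\ \eta_{\pm L}=0,\ |\eta_{k+1}-\eta_k|=1 \text{ for } -L\le k<L\}.
\]
A site $|k|<L$ is a \emph{corner} if $\eta_{k-1}=\eta_{k+1}$. Flipping it replaces $\eta_k$ by $2\eta_{k+1}-\eta_k$. Corners flip at rate $1$, with three exceptions: the flips $1\to-1$ and $0\to2$ are forbidden, and the flip $2\to0$ has rate $2$. This is the case $\lambda=\infty$ of the dynamics in \cite{L}.

We call $\cL$ the generator and $\eta^L(\cdot,t)$ the path at time $t$, interpolated linearly and set to zero outside $[-L,L]$. The only path with values in $\{0,1\}$ is denoted by $\eta^{\min}$. It is absorbing. We set
\[
\bar\eta^L(x,t):=\frac1L\eta^L(Lx,L^2t),\qquad
\cT_L:=\inf\{t\ge0:\ \eta^L(\cdot,t)=\eta^{\min}\}.
\]

\subsection{Solving the free boundary problem}

Throughout the paper, $f_0:\bbR\to[0,\infty)$ is $1$-Lipschitz and $\{f_0>0\}$ is a non-empty interval $(l_0,r_0)\subset(-1,1)$. We also assume that for some $c_0>0$,
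\begin{equation}\label{nondeg}
f_0(x)\ge c_0\min(x-l_0,\,r_0-x)\quad\text{on }(l_0,r_0).
\end{equation}
This covers the setting of \cite{L}, where $f_0$ is smooth on $(l_0,r_0)$ and $f_0'(l_0)=-f_0'(r_0)=1$. Put
\[
T^*:=\frac12\int_{-1}^1f_0(x)\dd x\ \le\ \frac12 .
\]

A \emph{classical solution} is a triple $(f,l,r)$ which satisfies \eqref{stefan} for $0<t<T^*$ and has the following regularity. The functions $-1\le l<r\le1$ are continuous on $[0,T^*)$ and $C^1$ on $(0,T^*)$. The function $f$ is continuous on $\bbR\times[0,T^*)$, and $f_x$, $f_{xx}$, $\partial_tf$ are continuous up to the two boundary curves for $t>0$.

\begin{theorem}\label{existence}
Problem \eqref{stefan} has exactly one classical solution on $[0,T^*)$. Moreover,
\begin{itemize}
\item[(i)] $l$ and $r$ are $C^\infty$ on $(0,T^*)$;
\item[(ii)] $f(\cdot,t)$ is concave on $(l(t),r(t))$ for all $t$ close enough to $T^*$;
\item[(iii)] $r(t)-l(t)\to0$ as $t\uparrow T^*$.
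\end{itemize}
\end{theorem}

We extend this solution by $f(\cdot,t)=0$ for $t\ge T^*$.

\subsection{The scaling limit}

\begin{theorem}\label{mainres}
Assume that $\sup_x|\bar\eta^L(x,0)-f_0(x)|\to0$ as $L\to\infty$, and let $f$ be the solution of \eqref{stefan}. Then, in probability,
\[
\lim_{L\to\infty}\ \sup_{x\in[-1,1],\,t\ge0}|\bar\eta^L(x,t)-f(x,t)|=0
\qquad\text{and}\qquad
\lim_{L\to\infty}\frac{\cT_L}{L^2}=T^* .
\]
\end{theorem}

\begin{rem}
These are Theorems 2.5 and 2.6 of the arXiv version of \cite{L}, under a weaker hypothesis on $f_0$. The limit of $\cT_L/L^2$ is printed there as $\int_0^1f_0$. This is a misprint for $T^*$, the value which the proof in \cite{L} gives; the two agree when $f_0$ is even. The separate result of \cite{L} on the depinned phase $\lambda<2$ is neither used nor reproved here.
\end{rem}

\subsection{Discussion and earlier work}

The only earlier proof of Theorem \ref{mainres} that we know is the one in \cite{L}. It first solves \eqref{stefan} for short times, following Chayes and Kim \cite{CK1,CK2}, and excludes blow-up by estimating $\int k\log k$, where $k=-f_{xx}$, and by following the inflection points of $f$. It then keeps the polymer above a perturbation of $f$ by induction over short time steps. Each step needs control of the random boundary, monotone couplings, and the scaling limit without a wall from \cite{LST}.

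None of this is needed below. Our probabilistic input is one generator identity and Doob's inequality. Our analytic input is the maximum principle and, for Theorem \ref{existence}, the standard regularity estimates for the linear heat equation on a fixed domain.

We do take two ideas from \cite{L}. One is to truncate the height at level $1$, which gives the area a drift of at most $-2$ (see \cite[Section 6.1]{L}, and \cite[Section 5.4]{CMT} before it). The other is to use this area bound to turn an inequality into an equality. Compactness methods were used for other particle systems with moving boundaries in \cite{CS,LV}. What replaces the usual local analysis at the boundary here is Proposition \ref{identification}.

The analytic devices also have precedents. Problem \eqref{stefan} is the one-dimensional flame propagation problem \cite{CV,GHV}; see \cite{FGK} for a recent local theory. Integrating a free boundary problem to obtain an obstacle problem is classical. The equation for $F$ is the oxygen consumption problem of Crank and Gupta \cite{CG}, whose link with supercooling is well known \cite{FP}, and related transformations are used in \cite{BBNP,M}. Lemma \ref{nosplit} is a simple instance of the principle that the heat equation creates no oscillations \cite{Ma}. Deducing that a free boundary is Lipschitz from a directional monotonicity is a standard method for obstacle problems \cite{PSU}, and the bootstrap of Section \ref{secsmooth} follows Schaeffer \cite{S}.

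\subsection{Organization of the paper}

Section \ref{secprelim} defines weak solutions and proves their uniqueness. Section \ref{secmain} shows that the dynamics converges to a weak solution, which gives Theorem \ref{mainres}. Section \ref{secexist} shows that this weak solution is classical, which gives Theorem \ref{existence}.

\section{Preliminaries}\label{secprelim}

\subsection{Weak solutions}

A continuous function $f:\bbR\times[0,T^*)\to[0,\infty)$ with $f(\cdot,0)=f_0$ is a \emph{weak solution} if the following two conditions hold.
\begin{itemize}
\item[(W1)] For every $t$, the set $\{f(\cdot,t)>0\}$ is an interval $(l(t),r(t))\subset(-1,1)$, and $\int f(x,t)\dd x=2(T^*-t)$.
\item[(W2)] On $\cP:=\{(x,t):t>0,\ f(x,t)>0\}$, the primitive $F(x,t):=\int_{-1}^xf(y,t)\dd y$ is smooth and $\partial_tF=F_{xx}-1$.
\end{itemize}
By (W1),
\begin{equation}\label{between}
f(x,t)>0\iff 0<F(x,t)<2(T^*-t).
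\end{equation}

\begin{lemma}\label{classweak}
A classical solution is a weak solution, with the same $l$ and $r$.
\end{lemma}

\begin{proof}
The maximum principle gives $f\ge0$. Since $f_x(l(t),t)=1$, the function $f(\cdot,t)$ is not identically zero, so it is positive on $(l(t),r(t))$ by the strong maximum principle. As $f$ vanishes at $l(t)$, we have $\partial_tF(x,t)=\int_{l(t)}^xf_{xx}=f_x(x,t)-1$ for $l(t)<x<r(t)$. In the same way the area has derivative $f_x(r(t),t)-f_x(l(t),t)=-2$.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{unique}
There is at most one weak solution.
\end{lemma}

\begin{proof}
Let $f,\tilde f$ be weak solutions and $D:=F-\tilde F$. Then $D=0$ for $t=0$ and for $|x|\ge1$. Fix $T<T^*$ and $\gep>0$ with $\gep e^T<2(T^*-T)$. Suppose that $D(x,t)=\gep e^t$ for some $x$ and some $t\le T$, and take the first such $t$. Then $t>0$ and $x$ maximizes $D(\cdot,t)$, so that $f(x,t)=\tilde f(x,t)$.

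If this common value is $0$, then \eqref{between} shows that $|D(x,t)|$ is $0$ or $2(T^*-t)$, which the choice of $\gep$ excludes. If it is positive, (W2) gives $\partial_tD=D_{xx}\le0$ at $(x,t)$, whereas the minimality of $t$ gives $\partial_tD\ge\gep e^t$.

Hence $D<\gep e^t$ up to time $T$. Let $\gep\to0$ and exchange $f$ and $\tilde f$ to get $D=0$.
\end{proof}

Both proofs apply unchanged to solutions defined on a shorter time interval.

\section{Proof of Theorem \ref{mainres}}\label{secmain}

\subsection{Decomposition of the proof}\label{secdecomp}

We realize the chains for all $L$ on one probability space. The first step collects the little information that we need from the dynamics.

\begin{proposition}\label{compactness}
Let $L$ tend to infinity along a sequence $(L_n)$ with $\sum_n1/L_n<\infty$. Almost surely, $\limsup\cT_L/L^2\le T^*$, and every subsequence of $(\bar\eta^L)$ has a further subsequence which converges uniformly on $\bbR\times[0,\infty)$ to a continuous function $g\ge0$ such that
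\begin{itemize}
\item[(a)] $g$ is $1$-Lipschitz in $x$, vanishes for $|x|\ge1$, and $g(\cdot,0)=f_0$;
\item[(b)] $g$ is smooth and $\partial_tg=g_{xx}$ on $\{t>0,\ g>0\}$;
\item[(c)] $\int g(x,t)\dd x\le2(T^*-t)_+$ for all $t\ge0$.
\end{itemize}
\end{proposition}

The second step is deterministic. It says that these three properties already contain the boundary conditions.

\begin{proposition}\label{identification}
A continuous function $g\ge0$ satisfying {\rm(a)}, {\rm(b)}, {\rm(c)} is a weak solution on $[0,T^*)$, and vanishes for $t\ge T^*$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mainres} from Propositions \ref{compactness} and \ref{identification}]
By Lemma \ref{unique}, all the limits $g$ are equal to one deterministic function $f$, the weak solution extended by zero. Thus, almost surely along $(L_n)$, $\bar\eta^L\to f$ uniformly.

For $t<T^*$ the function $f(\cdot,t)$ is not identically zero, while $\bar\eta^L\le1/L$ after absorption. Therefore $\liminf\cT_L/L^2\ge T^*$, and so $\cT_L/L^2\to T^*$ almost surely along $(L_n)$.

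Every sequence of integers tending to infinity has a subsequence with summable inverses, so both limits hold in probability as $L\to\infty$. Finally, by Lemmas \ref{classweak} and \ref{unique}, the classical solution of \eqref{stefan} is this function $f$.
\end{proof}

\begin{rem}\label{weakexists}
The two propositions use neither \eqref{nondeg} nor Theorem \ref{existence}. They prove that a weak solution exists and is $1$-Lipschitz in $x$, because admissible initial paths always exist: let $\eta_k$ be the largest integer with the parity of $k+L$ which does not exceed $Lf_0(k/L)+1$.
\end{rem}

\subsection{Compactness: proof of Proposition \ref{compactness}}

For $k\in\bbZ$ set $u_k(\eta):=(\eta_k-1)_+$ and $\Delta u_k:=u_{k+1}+u_{k-1}-2u_k$. Let $b_k(\eta)$ be the indicator of the event that $\eta_k=1$ and $\{\eta_{k-1},\eta_{k+1}\}=\{0,2\}$.

\begin{lemma}\label{generator}
For all $k\in\bbZ$ we have $\cL u_k=\Delta u_k-b_k$. Moreover $b_k=0$ wherever $u_k>0$, and $\sum_kb_k\ge2$ unless $\eta=\eta^{\min}$.
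\end{lemma}

\begin{proof}
If $\eta_k=0$, which includes the case $|k|\ge L$, all three terms vanish. The other cases affected by the wall are these:
\[
\begin{array}{c|c|c|c|c}
\eta_k&\text{neighboring heights}&\cL u_k&\Delta u_k&b_k\\ \hline
1&0,\,0&0&0&0\\
1&0,\,2&0&1&1\\
1&2,\,2&2&2&0\\
2&1,\,1&2\times(-1)&-2&0
\end{array}
\]
In all remaining cases, $u=\eta-1$ at $k$ and $k\pm1$, before and after a possible flip at $k$. Such a flip has rate $1$ and changes $u_k$ by $\Delta u_k$, and $\Delta u_k=0$ if $k$ is not a corner.

If $\eta\ne\eta^{\min}$, some excursion from the wall reaches height $2$. Then $b_k=1$ at its first and last interior sites, which are distinct.
\end{proof}

Let $u^L(x,t)$ be the linear interpolation of the values $L^{-1}u_k(\eta^L(\cdot,L^2t))$ at the points $x=k/L$. It is $1$-Lipschitz in $x$, takes values in $[0,1]$, and is within $1/L$ of $\bar\eta^L$. It is thus enough to study $u^L$. For a smooth bounded function $\varphi$, write
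\[
\langle u^L(t),\varphi\rangle:=\frac1L\sum_ku^L(\tfrac kL,t)\varphi(\tfrac kL)
\]
and $\Delta_L\varphi(x):=L^2\big(\varphi(x+\frac1L)+\varphi(x-\frac1L)-2\varphi(x)\big)$. Lemma \ref{generator} and summation by parts give
\begin{multline}\label{dynkin}
\langle u^L(t),\varphi\rangle=\langle u^L(0),\varphi\rangle+\int_0^t\langle u^L(s),\Delta_L\varphi\rangle\dd s\\
-\int_0^t\sum_kb_k(\eta^L(\cdot,L^2s))\,\varphi(\tfrac kL)\dd s+M^\varphi_L(t),
\end{multline}
where $M_L^\varphi$ is a martingale. Its jumps have size at most $2\|\varphi\|_\infty/L^2$ and occur at total rate at most $4L^3$. By Doob's inequality,
\[
\bbE\Big[\sup_{t\le1}M_L^\varphi(t)^2\Big]\le 64\|\varphi\|_\infty^2/L ,
\]
which is summable along $(L_n)$.

Fix a smooth even probability density $\chi$ supported in $[-1,1]$, and let $\chi_\gep:=\gep^{-1}\chi(\cdot/\gep)$. Almost surely, $\sup_{t\le1}|M_L^\varphi(t)|\to0$ for $\varphi=1$ and for all the functions $\varphi=\chi_\gep(\cdot-q)$ with $q$ and $\gep>0$ rational. We fix such a realization. The rest of the argument is deterministic, and the terms $o(1)$ are uniform over times in $[0,1]$.

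\medskip
\noindent\emph{The area.}
Take $\varphi=1$ in \eqref{dynkin} and put $\tau_L:=\cT_L/L^2$. Since $\sum_k b_k\ge2$ before absorption,
\[
0\le\int u^L(x,t)\dd x\le2T^*-2\min(t,\tau_L)+o(1),\qquad t\le1 .
\]
Choosing $t=1>T^*$ gives $\limsup\tau_L\le T^*$. As $u^L=0$ from time $\tau_L$ on, we also obtain
\begin{equation}\label{areabound}
\int u^L(x,t)\dd x\le2(T^*-t)_++o(1),
\end{equation}
and $u^L$ vanishes for $t\ge1$ when $L$ is large.

\medskip
\noindent\emph{Equicontinuity.}
Fix rational $q$ and $\gep$, and let $m(t):=\langle u^L(t),\chi_\gep(\cdot-q)\rangle$. For large $L$, the Lipschitz bound gives $|m(t)-u^L(q,t)|\le2\gep$. So whenever $m(t)>3\gep$, the function $u^L(\cdot,t)$ is positive on $[q-\gep,q+\gep]$, and the $b_k$ do not contribute to \eqref{dynkin}. Over a time interval in whose interior $m>3\gep$, the function $m$ therefore changes by at most $C_\gep$ times the length of the interval, plus $o(1)$. Here $C_\gep:=2\|\chi_\gep''\|_\infty$.

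Let $s<t\le1$. If $m\le3\gep$ somewhere in $[s,t]$, cut $[s,t]$ at the infimum and at the supremum of the times where this happens. Since the jumps of $m$ are $o(1)$, its values at the two cuts lie in $[0,3\gep+o(1)]$. Thus in every case
\[
|m(t)-m(s)|\le3\gep+C_\gep(t-s)+o(1).
\]
Letting $q$ run over a finite $\gep$-net of $[-1,1]$, we get
\[
\sup_x|u^L(x,t)-u^L(x,s)|\le9\gep+C_\gep(t-s)+o(1).
\]
By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence which converges uniformly to a continuous function $g\ge0$. Property (a) is clear, and (c) follows from \eqref{areabound}.

\medskip
\noindent\emph{The heat equation.}
Suppose that $g>0$ on $[q-\gep,q+\gep]\times[s,t]$. The same then holds for $u^L$ when $L$ is large, so again the $b_k$ do not contribute. In the limit, \eqref{dynkin} says that the spatial convolution $g^\gep:=g*\chi_\gep$ satisfies
\[
g^\gep(q,t)-g^\gep(q,s)=\int_s^tg^\gep_{xx}(q,\sigma)\dd\sigma .
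\]
By continuity this extends to real $q$. Letting $\gep\to0$, we see that $g$ is a distributional solution of the heat equation on $\{t>0,\ g>0\}$. It is therefore a smooth solution, which is (b). \qed

\subsection{Identification of the limit: proof of Proposition \ref{identification}}

We show first that the profile does not split into several pieces, and then that it loses area at rate at most $1$ on each side. Let $G(x,t):=\int_{-1}^xg(y,t)\dd y$.

\begin{lemma}\label{nosplit}
For every $t$, the set $\{g(\cdot,t)>0\}$ is an interval (possibly empty).
\end{lemma}

\begin{proof}
Given $\gep>0$, choose $\gd\in(0,\gep)$ such that $f_0>\gd$ on the convex hull of $\{f_0\ge\gep\}$. This is possible because the hull is a compact subset of $(l_0,r_0)$. Call a time $t$ \emph{bad} if there are $x\le z\le y$ in $[-1,1]$ with
\begin{equation}\label{bad}
g(x,t)\ge\gep e^t,\qquad g(z,t)\le\gd e^{-t},\qquad g(y,t)\ge\gep e^t .
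\end{equation}
A time at which the lemma fails is bad for small $\gep$, so it suffices to show that there are no bad times. They form a closed set which does not contain $0$. Suppose that $t>0$ is the first one.

Replace $x$ and $y$ by maximum points of $g(\cdot,t)$ on $[-1,z]$ and $[z,1]$, and then replace $z$ by a minimum point on $[x,y]$. This preserves \eqref{bad}, and each of the three extrema is interior to its interval. By (b), $\partial_tg=g_{xx}\le0$ at $(x,t)$ and $(y,t)$. Since $\gep e^t$ has positive derivative, the first and third inequalities in \eqref{bad} also hold at all slightly earlier times.

So does the second. If $g(z,t)=0$, this follows from continuity. Otherwise $\partial_tg=g_{xx}\ge0$ at $(z,t)$, while $\gd e^{-t}$ has negative derivative. This contradicts the choice of $t$.
\end{proof}

\begin{lemma}\label{flux}
If $0<s<t$ and $g(z,\cdot)>0$ on $[s,t]$, then
\begin{equation}\label{leftflux}
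G(z,t)-G(z,s)\ge\int_s^t\big(g_x(z,\sigma)-1\big)\dd\sigma .
\end{equation}
\end{lemma}

\begin{proof}
For $0<\gd<\min_{[s,t]}g(z,\cdot)$, consider the continuous function
\[
\psi(\sigma):=\max_{x\in[-1,z]}\int_x^z\big(g(y,\sigma)-\gd\big)\dd y ,
\]
which is within $2\gd$ of $G(z,\sigma)$. Fix $\sigma\in[s,t)$. The integrand is negative at $y=-1$ and positive at $y=z$. So a maximizer $x$ is interior, and $g(x,\sigma)=\gd$.

By Lemma \ref{nosplit}, $g(\cdot,\sigma)>0$ on all of $[x,z]$. Keeping $x$ fixed, we may therefore differentiate the integral in time by means of (b):
\[
\liminf_{h\downarrow0}\frac{\psi(\sigma+h)-\psi(\sigma)}h\ \ge\ g_x(z,\sigma)-g_x(x,\sigma)\ \ge\ g_x(z,\sigma)-1 .
\]
The last step is the Lipschitz bound. A continuous function whose lower right derivative is everywhere non-negative is non-decreasing. Hence $\psi(t)-\psi(s)$ is at least the right-hand side of \eqref{leftflux}. Now let $\gd\to0$.
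\end{proof}

By symmetry, $\hat G(x,t):=\int_x^1g(y,t)\dd y$ satisfies, under the same assumption,
\begin{equation}\label{rightflux}
\hat G(z,t)-\hat G(z,s)\ge\int_s^t\big(-g_x(z,\sigma)-1\big)\dd\sigma .
\end{equation}
Let $a(t):=\int g(x,t)\dd x$. The sum of \eqref{leftflux} and \eqref{rightflux} reads
\begin{equation}\label{sumflux}
a(t)-a(s)\ge-2(t-s).
\end{equation}
A suitable $z$ exists near every positive time at which $a>0$. Thus $a(t)+2t$ is non-decreasing until the first zero of $a$, and $a(0)=2T^*$. Together with (c), this gives $a(t)=2(T^*-t)_+$ for all $t$. In view of Lemma \ref{nosplit}, (W1) holds.

But then \eqref{sumflux} is an equality, and so \eqref{leftflux} and \eqref{rightflux} are both equalities. Hence $\partial_tG=g_x-1=G_{xx}-1$ on $\{t>0,\ g>0\}$. Both first derivatives of $G$ are smooth there, and (W2) holds. \qed

\section{Proof of Theorem \ref{existence}}\label{secexist}

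\subsection{Decomposition of the proof}

Uniqueness follows from Lemmas \ref{classweak} and \ref{unique}. Let $f$ be the weak solution given by Remark \ref{weakexists}. It is $1$-Lipschitz in $x$, so that on $\cP$
\begin{equation}\label{defw}
w:=1-f_x=-\partial_tF\in[0,2].
\end{equation}
Both $f$ and $w$ solve the heat equation on $\cP$. The function $f(-x,t)$ is the weak solution for the reflected initial condition, so it is enough to study the left boundary. The main step is the following estimate.

\begin{proposition}\label{lipschitz}
The function $l$ is non-decreasing on $[0,T^*)$ and continuous at $0$. For every $T<T^*$ there are $z\in(l(T),r(T))$ and $C<\infty$ such that, for $0<s\le t\le T$ and $l(t)<x<z$,
\begin{equation}\label{twobounds}
l(t)-l(s)\le C\,\frac{t-s}{s},\qquad w(x,t)\le C\,\frac{x-l(t)}{t}.
\end{equation}
\end{proposition}

Linear theory then improves Lipschitz regularity to smoothness.

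\begin{proposition}\label{smooth}
For $0<t<T^*$, the function $l$ is $C^\infty$, the restriction of $f$ to $\cP$ is $C^\infty$ up to the curve $x=l(t)$, and $f_x=1$ and $f_{xx}=-l'$ on this curve.
\end{proposition}

These two propositions show that $f$ is a classical solution and prove (i). Statements (ii) and (iii) are proved in Section \ref{secend}.

\subsection{Comparison with dilations: proof of Proposition \ref{lipschitz}}

By \eqref{between} and \eqref{defw}, $F(x,\cdot)$ is non-increasing as long as $0<F(x,t)<2(T^*-t)$. It therefore cannot leave the value $0$, which means that $l$ is non-decreasing. Likewise $r$ is non-increasing. Since $f$ is continuous and $f_0>0$ on $(l_0,r_0)$, we get $l(0+)=l_0$.

Fix $T<T'<T^*$ and two points $z<z'$ in $(l(T'),r(T'))$. By the monotonicity of $l$ and $r$ and by \eqref{nondeg}, there is $c>0$ such that
\[
f\ge c\ \text{ on }[z,z']\times[0,T'],\qquad f_0(x)\ge c(x-l_0)\ \text{ on }[l_0,z'].
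\]
Let $K:=1+4/c$. We dilate parabolically about the point $(-K,0)$, setting for $\theta\ge1$
\[
x_\theta:=\theta(x+K)-K,\qquad F^\theta(x,t):=\theta^{-2}F(x_\theta,\theta^2t).
\]
Choose $\theta_0>1$ with $z_{\theta_0}\le z'$ and $\theta_0^2T\le T'$. We claim that
\begin{equation}\label{dilation}
F\le F^\theta\quad\text{on } R:=[-1,z]\times[0,T],\quad\text{for all }\theta\in[1,\theta_0].
\end{equation}

We check this first on the parabolic boundary of $R$. If $t=0$ or $(x_\theta,\theta^2t)\in\cP$, then
\[
\partial_\theta F^\theta(x,t)=\theta^{-3}Z(x_\theta,\theta^2t),\qquad Z:=(x+K)f-2F-2tw,
\]
where the last term is read as $0$ at $t=0$. On $[z,z']\times[0,T']$ we have $F\le1$ and $tw\le1$, so $Z\ge(K-1)c-4=0$. At $t=0$, the function $Z$ vanishes for $x\le l_0$. For $x\in[l_0,z']$ we have $F(x,0)\le x-l_0$, so $Z(x,0)\ge((K-1)c-2)(x-l_0)\ge0$. Integrating in $\theta$ gives \eqref{dilation} for $x=z$ and for $t=0$. For $x=-1$ it holds because $F=0$.

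If \eqref{dilation} failed, then for small $\gep>0$ the function $F-F^\theta-\gep t$ would have a positive maximum on $R$, at a point with $-1<x<z$ and $t>0$. There $F>0$ and $x<r(t)$, so $f(x,t)>0$. The first-order condition in $x$ gives
\[
\theta^{-1}f(x_\theta,\theta^2t)=f(x,t)>0 .
\]
Hence $F$ and $F^\theta$ both satisfy the equation in (W2) near $(x,t)$, and $D:=F-F^\theta$ solves the heat equation there. But at the maximum $\partial_tD\ge\gep$ and $D_{xx}\le0$. This contradiction proves \eqref{dilation}.

Now let $0<s\le T$ and $t=\theta^2s$ with $\theta\in[1,\theta_0]$. If $l(s)<x\le z$, then $F(x,s)>0$, so \eqref{dilation} gives $l(t)<x_\theta$. Letting $x\downarrow l(s)$, we find
\[
l(t)-l(s)\le(\theta-1)(K+1)\le(K+1)\frac{t-s}{2s}.
\]
Subdividing $[s,t]$ removes the restriction $\theta\le\theta_0$ and proves the first bound in \eqref{twobounds}.

Finally, differentiating \eqref{dilation} at $\theta=1$ gives $Z\ge0$ on $R\cap\cP$. Thus $2tw\le(K+1)f\le(K+1)(x-l(t))$, which is the second bound. \qed

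\subsection{Smoothness of the boundary: proof of Proposition \ref{smooth}}\label{secsmooth}

Fix $0<t_1<t_2<T^*$ and a small $y_0>0$, and let $Q:=[0,y_0)\times(t_1,t_2)$. For non-integer $\beta>0$, let $H^\beta$ be the set of functions which belong to the parabolic H\"older space $C^{\beta,\beta/2}$ on every compact rectangle in $Q$. We use the following standard consequences of the $L^p$ and Schauder estimates for the heat equation \cite[Chapter IV]{LSU}. Let $v$ be continuous on $Q$, with $v(0,\cdot)=0$, and let $\partial_tv-v_{yy}=h$ in the sense of distributions in the interior of $Q$. Then
\begin{equation}\label{linear}
h\in L^\infty\ \Longrightarrow\ v\in H^{3/2},\qquad\qquad h\in H^\beta\ \Longrightarrow\ v\in H^{\beta+2}.
\end{equation}

We apply this to $v(y,t):=w(l(t)+y,t)$. By Proposition \ref{lipschitz} with $T=t_2$, we have $0\le v\le Cy$, so $v$ extends continuously by $0$ at $y=0$. Since $l$ is Lipschitz, the chain rule gives
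\begin{equation}\label{eqv}
\partial_tv-v_{yy}=l'(t)\,v_y
\end{equation}
in the sense of distributions, with $l'$ bounded.

The derivative $v_y$ is bounded too. Indeed, for $x=l(t)+y$, the cylinder $(x-\frac y2,x+\frac y2)\times(t-\frac{y^2}4,t]$ lies in $\cP$, and $w=O(y)$ on it by \eqref{twobounds}. The interior gradient estimate for the heat equation gives $w_x(x,t)=O(1)$. Hence $v\in H^{3/2}$ by \eqref{linear}. In particular $v_y$ is continuous up to $y=0$.

For $y>0$ and almost every $t$,
\[
\frac{\mathrm d}{\mathrm dt}f(l(t)+y,t)=f_{xx}+l'f_x=-v_y+l'(1-v).
\]
Integrate in time and let $y\to0$. Since $0\le f(l(t)+y,t)\le y$, we obtain that $l$ is $C^1$ and
\begin{equation}\label{speed}
l'(t)=v_y(0,t).
\end{equation}

If $v\in H^{\beta+1}$, then by \eqref{speed} the right-hand side of \eqref{eqv} is in $H^\beta$, and so $v\in H^{\beta+2}$. Starting from $\beta=1/2$, we conclude that $v$ is $C^\infty$ on $Q$. The same then holds for $l$, and for $f(l(t)+y,t)=\int_0^y(1-v(y',t))\dd y'$. On the boundary curve, $f_x=1-v=1$ and $f_{xx}=-v_y=-l'$. \qed

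\subsection{Behavior near $T^*$: proof of (ii) and (iii)}\label{secend}

As $f$ is $1$-Lipschitz and non-negative, its area is at least the square of its maximum. Hence
\begin{equation}\label{sup}
\max_xf(x,t)\le\sqrt{2(T^*-t)}.
\end{equation}

If (iii) failed, an interval $[p,p+d]$ with $d>0$ would lie in $(l(t),r(t))$ for all $t<T^*$. The maximum principle would give
\[
f(x,t)\ge ce^{-\pi^2t/d^2}\sin(\pi(x-p)/d)\quad\text{on }[p,p+d],
\]
with $c=\min_{[p,p+d]}f_0>0$. This contradicts \eqref{sup}.

For (ii), fix $t_1\in(0,T^*)$. The function $w\ge0$ equals $0$ on the left boundary and $2$ on the right one. By the strong maximum principle and Hopf's lemma, $w(\cdot,t_1)>0$ on $(l(t_1),r(t_1)]$ and $w_x(l(t_1),t_1)>0$. So $w\ge2cf$ at time $t_1$ for some $c>0$, and by the maximum principle at all later times. Comparing slopes at $l(t)$ gives $f_{xx}(l(t),t)\le-2c$ for $t\ge t_1$. By symmetry the same holds at $r(t)$, after decreasing $c$.

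It follows that for large $C$, the solution $f_{xx}+c-Cf$ of the heat equation is non-positive on both boundary curves for $t\ge t_1$, and on $[l(t_1),r(t_1)]$ at time $t_1$. By the maximum principle, $f_{xx}\le Cf-c$ on $\cP$ for all $t\ge t_1$. By \eqref{sup}, the right-hand side is negative when $t$ is close to $T^*$. \qed

\begin{thebibliography}{99}

\bibitem{BBNP} J. Berestycki, \'E. Brunet, J. Nolen and S. Penington, \emph{A free boundary problem arising from branching Brownian motion with selection}, Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:2005.09384.

\bibitem{CV} L. A. Caffarelli and J. L. V\'azquez, \emph{A free-boundary problem for the heat equation arising in flame propagation}, Trans. Amer. Math. Soc. \textbf{347} (1995), 411--441.

\bibitem{CMT} P. Caputo, F. Martinelli and F. L. Toninelli, \emph{On the approach to equilibrium for a polymer with adsorption and repulsion}, Electron. J. Probab. \textbf{13} (2008), 213--258.

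\bibitem{CK1} L. Chayes and I. C. Kim, \emph{A two-sided contracting Stefan problem}, Comm. Partial Differential Equations \textbf{33} (2008), 2225--2256.

\bibitem{CK2} L. Chayes and I. C. Kim, \emph{The supercooled Stefan problem in one dimension}, Commun. Pure Appl. Anal. \textbf{11} (2012), 845--859.

\bibitem{CS} L. Chayes and G. Swindle, \emph{Hydrodynamic limits for one-dimensional particle systems with moving boundaries}, Ann. Probab. \textbf{24} (1996), 559--598.

\bibitem{CG} J. Crank and R. S. Gupta, \emph{A moving boundary problem arising from the diffusion of oxygen in absorbing tissue}, J. Inst. Math. Appl. \textbf{10} (1972), 19--33.

\bibitem{FP} A. Fasano and M. Primicerio, \emph{New results on some classical parabolic free-boundary problems}, Quart. Appl. Math. \textbf{38} (1981), 439--460.

\bibitem{FGK} K. Furukawa, Y. Giga and N. Kajiwara, \emph{Solutions to a one-dimensional combustion-type free boundary problem via maximal regularity}, arXiv:2608.19479.

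\bibitem{GHV} V. A. Galaktionov, J. Hulshof and J. L. V\'azquez, \emph{Extinction and focusing behaviour of spherical and annular flames described by a free boundary problem}, J. Math. Pures Appl. \textbf{76} (1997), 563--608.

\bibitem{G} G. Giacomin, \emph{Random Polymer Models}, Imperial College Press, 2007.

\bibitem{L} H. Lacoin, \emph{The scaling limit of polymer pinning dynamics and a one dimensional Stefan freezing problem}, Comm. Math. Phys. \textbf{331} (2014), 21--66; arXiv:1204.1253.

\bibitem{LST} H. Lacoin, F. Simenhaus and F. L. Toninelli, \emph{Zero-temperature 2D stochastic Ising model and anisotropic curve-shortening flow}, J. Eur. Math. Soc. \textbf{16} (2014); arXiv:1112.3160.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{LV} C. Landim and G. Valle, \emph{A microscopic model for Stefan's melting and freezing problem}, Ann. Probab. \textbf{34} (2006), 779--803.

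\bibitem{Ma} H. Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 401--441.

\bibitem{M} S. Munoz, \emph{Free boundary regularity and well-posedness of physical solutions to the supercooled Stefan problem}, arXiv:2506.18741.

\bibitem{PSU} A. Petrosyan, H. Shahgholian and N. Uraltseva, \emph{Regularity of Free Boundaries in Obstacle-Type Problems}, Grad. Stud. Math. 136, Amer. Math. Soc., 2012.

\bibitem{S} D. G. Schaeffer, \emph{A new proof of the infinite differentiability of the free boundary in the Stefan problem}, J. Differential Equations \textbf{20} (1976), 266--269.

\end{thebibliography}

\end{document}
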